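\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\rank}{rank}

\title{Digraphs without Leafy Out-Branchings\\ Have Linear Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An out-branching of a digraph is a spanning tree directed away from its root.
Alon, Fomin, Gutin, Krivelevich and Saurabh (2009) proved that if a strongly
connected digraph has no out-branching with more than $k$ leaves, then its
underlying graph has pathwidth $O(k\log k)$. The corresponding bound for
undirected graphs is linear. Bonsma and Dorn (2008) obtained a linear bound on
the treewidth for all digraphs in which every arc lies in an out-branching, but
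the logarithmic gap for pathwidth remained.

We close this gap. If every arc lies in an out-branching and no out-branching
has more than $k$ leaves, then the pathwidth is at most $3k+\log_2 k$, and a
decomposition of this width can be found in polynomial time. This also halves
the leading constant in the known treewidth bound. The constant $3$ cannot be
replaced by a number smaller than $2$, and we show that $2$ is the right
constant for rooted $2$-connected digraphs.
\end{abstract}

\section{Introduction}

A connected undirected graph either has a spanning tree with many leaves or has
small pathwidth, and the dependence between the two parameters is linear
\cite{BRST}. Dichotomies of this kind are a standard source of parameterized
algorithms. They are harder to obtain for digraphs, because a path decomposition
has to account for all arcs leaving and entering a vertex set, while a directed
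tree grown inside the set can use only the arcs that leave it. In this paper we
show that the dependence is nevertheless linear for digraphs.

An \emph{out-tree} is an oriented tree in which all vertices are reachable from
one vertex, the \emph{root}. Its \emph{leaves} are its vertices of out-degree
zero. An \emph{out-branching} of a digraph $D$ is an out-tree in $D$ that
contains all vertices. We write $\lambda(D)$ for the largest number of leaves in
an out-branching of $D$. The pathwidth $\pw(D)$ and the treewidth of $D$ are
those of its underlying undirected graph.

Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{Alon} proved a linear bound,
with leading constant $4$, for acyclic digraphs that have an out-branching. For
strongly connected digraphs they proved the following.

\begin{theorem}[\cite{Alon}]\label{thm:alon}
A strongly connected digraph $D$ with $\lambda(D)\le k$ has pathwidth
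$O(k\log k)$.
\end{theorem}

Some hypothesis on $D$ is needed, since a digraph with a unique out-branching
may have many further arcs. An arc is \emph{useless} if it lies in no
out-branching. Strongly connected digraphs have no useless arcs, and deleting
useless arcs from a digraph does not change its set of out-branchings. Bonsma and
Dorn \cite{BD07} proved a pathwidth bound of $O(k^3)$ for digraphs without
useless arcs and deduced that deciding $\lambda(D)\ge k$ is fixed-parameter
tractable. They later obtained linear bounds by passing to tree decompositions.

\begin{theorem}[\cite{BD08}]\label{thm:bd}
Let $D$ have an out-branching and no useless arcs, and let $\lambda(D)\le k$.
Then $D$ has treewidth at most $6k+1$. If $D$ is strongly connected, then its
treewidth is at most $4k-1$.\footnote{The bounds appear in \cite{BD08} as $6k-5$
and $4k-5$, under the assumption $\lambda(D)<k$.}
\end{theorem}

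These decompositions are indexed by an out-branching with up to $k$ leaves, and
the usual conversion into a path decomposition again costs a factor of order
$\log k$. To our knowledge, it has remained open whether this factor is
necessary, even for strongly connected digraphs. Our main result shows that it
is not. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Let $D$ have an out-branching and no useless arcs, and let $\lambda(D)\le k$.
Then
\[
  \pw(D)\le 3k+\log k,
\]
and a path decomposition of at most this width can be computed in polynomial
time. In particular, this holds for all strongly connected digraphs.
\end{theorem}

Since treewidth is at most pathwidth, this also improves both leading constants
in Theorem~\ref{thm:bd}. The order of growth is optimal, but we do not determine
the best constant: our examples have pathwidth at least $2k-3$. We do determine
it in two special cases. For acyclic digraphs the best bound is exactly $k$, and
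for rooted $2$-connected digraphs it lies between $2k-3$ and $2k$.

Our strategy is to order the vertices so that, for every cut of the ordering,
the arcs crossing the cut have few distinct heads. Forward arcs are easy to
control, because each prefix of our ordering will be spanned by an out-tree. The
suffixes will not have this property, and the work lies in the backward arcs.

In the strongly connected case we order the vertices along a family of nested
strongly connected sets. For each cut we then build a new out-branching, whose
root is in the innermost set split by the cut. It enters almost every head of a
backward arc from the far side of the cut. As it can cross to the far side only
$k$ times, it must branch often. Outside the initial strong component the root
cannot be moved, and there we use the dominator tree instead.

Both decompositions are known. The nested sets are a loop nesting forest in the
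sense of flow graph analysis, see Tarjan \cite{Tarjan}, and our ordering of them
is a particular weak topological ordering in the sense of Bourdoncle
\cite{Bourdoncle}. For the dominator tree we use the low-high orders of
Georgiadis and Tarjan \cite{GT}. They extend the directed $s$-$t$ numberings of
Cheriyan and Reif \cite{CR}, which Daligault and Thomass\'e \cite{DT} used to
find out-branchings with many leaves.

Section~\ref{sec:term} fixes our notation. Section~\ref{sec:order} relates
orderings to pathwidth and deals with acyclic digraphs.
Section~\ref{sec:strong} treats strongly connected digraphs. In
Section~\ref{sec:general} we prove Theorem~\ref{thm:main} and the lower bound,
and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Terminology and Notation}\label{sec:term}

Digraphs are finite and have no self-loops or parallel arcs; opposite arcs are
allowed. Paths in digraphs are directed. For $X\subseteq V(D)$, we let
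$N^+(X)=N^+_D(X)$ be the set of vertices \emph{outside} $X$ that have an
in-neighbor in $X$. We say that $X$ is \emph{spanned from} $r$ if $D[X]$ has an
out-branching with root $r$. An out-tree with one vertex has one leaf.

If $D$ has an out-branching, then exactly one strong component of $D$ is entered
by no arc. We call it the \emph{initial component}. Its vertices are precisely
the roots of the out-branchings of $D$.

A \emph{path decomposition} of $D$ is a sequence of vertex sets, called
\emph{bags}, such that the two ends of every arc share a bag and the bags
containing any given vertex form a non-empty interval of the sequence. Its
\emph{width} is the largest size of a bag minus one, and $\pw(D)$ is the minimum
width of a path decomposition.

\begin{definition}[Cuts and their cost]
A \emph{cut} of an ordering $v_1,\dots,v_n$ of $V(D)$ is a pair $(P,S)$ with
$P=\{v_1,\dots,v_i\}$ and $S=\{v_{i+1},\dots,v_n\}$ for some $1\le i<n$. Its
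\emph{cost} is $|N^+(P)|+|N^+(S)|$. The ordering is \emph{rooted} if every vertex
other than $v_1$ has an earlier in-neighbor.
\end{definition}

In a rooted ordering, every non-empty prefix is spanned from $v_1$.

\section{Orderings and Acyclic Digraphs}\label{sec:order}

We begin with a well-known observation, see e.g.\ \cite{BD08}.

\begin{lemma}\label{lem:extend}
Let $D$ have an out-branching with root $r$. Then every out-tree in $D$ with root
$r$ has at most $\lambda(D)$ leaves, and every set $X$ that is spanned from $r$
satisfies $|N^+(X)|\le\lambda(D)$.
\end{lemma}

\begin{proof}
If an out-tree with root $r$ is not spanning, some arc leaves its vertex set.
Adding this arc creates one leaf and destroys at most one. Repeating this step
proves the first statement. For the second, attach all vertices of $N^+(X)$ as
leaves to an out-branching of $D[X]$ with root $r$.
\end{proof}

In particular, every cut $(P,S)$ of a rooted ordering satisfies
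\begin{equation}\label{eq:forward}
  |N^+(P)|\le\lambda(D).
\end{equation}
The next lemma is a variant of the familiar relation between pathwidth and vertex
separation. It charges every crossing arc to its head.

\begin{lemma}\label{lem:cost}
Given an ordering of $V(D)$ in which every cut has cost at most $w$, we can
construct in polynomial time a path decomposition of $D$ of width at most $w$.
\end{lemma}

\begin{proof}
Let the ordering be $v_1,\dots,v_n$. For $0\le i\le n$ put
\[
  Z_i=N^+(\{v_1,\dots,v_i\})\cup N^+(\{v_{i+1},\dots,v_n\}),
\]
so that $Z_0=Z_n=\emptyset$ and $|Z_i|\le w$. Consider the sequence
$X_1,Y_1,\dots,X_n,Y_n$, where $X_i=Z_{i-1}\cup\{v_i\}$ and
$Y_i=Z_i\cup\{v_i\}$. Both ends of an arc $v_iv_j$ lie in $Y_i$ if $i<j$, and in
$X_i$ if $i>j$.

Fix a vertex $v_j$, and let $a$ and $b$ be the smallest and the largest index of
a vertex among $v_j$ and its in-neighbors. Then $a\le j\le b$, and $v_j\in Z_i$
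if and only if $a\le i<b$. Hence $v_j$ lies exactly in $X_j$, in $Y_j$, and in
the bags $Y_i,X_{i+1}$ with $a\le i<b$. These bags form an interval.
\end{proof}

This already settles the acyclic case.

\begin{corollary}\label{cor:acyclic}
If an acyclic digraph $D$ has an out-branching, then $\pw(D)\le\lambda(D)$.
\end{corollary}

\begin{proof}
A topological ordering is rooted, because $D$ has only one vertex of in-degree
zero. Each of its cuts has $N^+(S)=\emptyset$. Now apply \eqref{eq:forward} and
Lemma~\ref{lem:cost}.
\end{proof}

Equality holds for the transitive tournament on $k+1$ vertices, for every
$k\ge1$.

\section{Strongly Connected Digraphs}\label{sec:strong}

Throughout this section, $H$ is a strongly connected digraph with
$\lambda(H)\le k$, and $r$ is a vertex of $H$. Our aim is the following.

\begin{theorem}\label{thm:strong}
We can compute in polynomial time a rooted ordering of $V(H)$ that starts with
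$r$ and in which every cut $(P,S)$ satisfies $|N^+(S)|\le 2k+\log k$.
\end{theorem}

\subsection{Loops and their ranks}

\begin{definition}[Loop decomposition]
We recursively define strongly connected vertex sets, called \emph{loops}, each
with a distinguished vertex, its \emph{header}. The set $V(H)$ is a loop with
header $r$. If $C$ is a loop with header $h$, then the strong components of
$H[C\setminus\{h\}]$ are loops, the \emph{children} of $C$. As the header of a
child $C'$ we choose any vertex of $C'$ that has an in-neighbor in
$C\setminus C'$.
\end{definition}

Such a vertex exists because $H[C]$ is strongly connected. A loop may consist of
a single vertex, and every vertex is the header of exactly one loop.

For children $C',C''$ of a loop $C$ with header $h$, we write $C'\preceq C''$ if
$H[C\setminus\{h\}]$ has a path, possibly trivial, from $C'$ to $C''$. This is a
partial order, and $\prec$ denotes its strict version. We measure the branching
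of the decomposition by a Strahler-type number in which only incomparable
children count.

\begin{definition}[Rank]
A loop without children has rank $0$. Otherwise, let $\rho$ be the largest rank
of a child of $C$. We set $\rank(C)=\rho+1$ if two incomparable children have
rank $\rho$, and $\rank(C)=\rho$ if not. A child of $C$ is \emph{heavy} if its
rank equals $\rank(C)$.
\end{definition}

By definition, the heavy children of a loop form a possibly empty chain under
$\preceq$.

\begin{lemma}\label{lem:rank}
For every loop $C$ with header $h$, the digraph $H[C]$ contains an out-tree with
root $h$ and at least $2^{\rank(C)}$ leaves. Consequently,
$\rank(V(H))\le\log k$.
\end{lemma}

\begin{proof}
We use induction on $|C|$; the case $|C|=1$ is trivial. For a child $C'$, choose
an in-neighbor $u\in C\setminus C'$ of its header, and let $Q(C')$ be a path from
$h$ to $u$ in $H[C]$. We claim that every vertex $v\ne h$ of $Q(C')$ lies in a
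child $C_v\prec C'$. Indeed, if such a vertex exists, then $u\ne h$, and the
child $C_u$ containing $u$ satisfies $C_v\preceq C_u\prec C'$.

If $C$ has a heavy child $C'$, then $Q(C')$ avoids $C'$. We join its last vertex
to the root of the out-tree in $H[C']$ given by induction.

Otherwise, $C$ has incomparable children $C'$ and $C''$ of rank $\rank(C)-1$. By
the claim, $V(Q(C'))\cup V(Q(C''))$ avoids both $C'$ and $C''$. This set is
spanned from $h$ and contains in-neighbors of the headers of $C'$ and $C''$. We
take an out-tree with root $h$ that spans it, and attach the two out-trees given
by induction. The result has at least $2\cdot2^{\rank(C)-1}$ leaves.

The last statement follows from Lemma~\ref{lem:extend}.
\end{proof}

\subsection{The ordering}

We list the children of a loop so that the heavy ones come as late as possible.

\begin{lemma}\label{lem:list}
The children of a loop can be listed in polynomial time so that
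\begin{enumerate}
\item if $C'\prec C''$, then $C'$ is listed before $C''$, and
\item if $C'$ is heavy and listed before $C''$, then $C'\prec C''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_1\prec\dots\prec K_p$ be the heavy children. For a child $C'$, let
$c(C')$ be the number of indices $i$ with $K_i\preceq C'$. By transitivity these
indices are $1,\dots,c(C')$. Sort the children by increasing value of $c$, and
break ties by a fixed linear extension of $\preceq$. The first property holds
because $c$ is monotone under $\preceq$. If $K_i$ is listed before $C''$, then
$c(C'')\ge c(K_i)=i$, and hence $K_i\prec C''$.
\end{proof}

We order the vertices of a loop recursively: first comes the header, and then
come the orderings of the children, listed as in Lemma~\ref{lem:list}. Let
$\sigma$ be the resulting ordering of $V(H)$. It starts with $r$ and can be
computed in polynomial time, and every loop is an interval of it.

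\begin{lemma}\label{lem:back}
The ordering $\sigma$ is rooted. If $uv$ is an arc and $v$ comes before $u$, then
$u$ belongs to the loop with header $v$.
\end{lemma}

\begin{proof}
A vertex other than $r$ is the header of a child $C'$ of some loop $C$, and it
has an in-neighbor in $C\setminus C'$. This in-neighbor is the header of $C$ or
lies in a child $C''\prec C'$. In both cases it comes earlier.

For the second statement, let $C$ be the smallest loop containing $u$ and $v$.
The vertex $u$ is not its header, as $v$ comes before $u$. If $v$ is not the
header either, then $u$ and $v$ lie in distinct children $C_u$ and $C_v$. The arc
$uv$ gives $C_u\prec C_v$, so $u$ comes before $v$, a contradiction.
\end{proof}

\subsection{Moving the root}

We need one counting fact about out-trees.

\begin{lemma}\label{lem:count}
Let $T$ be an out-tree and let $S$ be a set of its vertices that does not contain
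the root. If $a$ arcs of $T$ enter $S$ and $b$ arcs of $T$ leave $S$, then $T$
has at least $1+b-a$ leaves.
\end{lemma}

\begin{proof}
Every vertex of $S$ has in-degree one, so exactly $|S|-a$ arcs have both ends in
$S$. Therefore $\sum_{v\in S}(d_T^+(v)-1)=b-a$. On the other hand, the number of
leaves of $T$ equals $1+\sum_{v\in V(T)}\max\{d_T^+(v)-1,0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $(P,S)$ be a cut of $\sigma$. Any two loops are nested or disjoint, and each
is an interval. So the loops that meet both $P$ and $S$ form a chain
\[
  V(H)=C_0\supset C_1\supset\dots\supset C_m
\]
in which $C_{j+1}$ is a child of $C_j$. Let $h_j$ be the header of $C_j$, and
note that $h_j\in P$. By Lemma~\ref{lem:back}, we have
$N^+(S)\subseteq\{h_0,\dots,h_m\}$, and every $h_j\in N^+(S)$ has an in-neighbor
$u_j\in C_j\cap S$.

Call an index $j<m$ \emph{good} if $h_j\in N^+(S)$ and $C_{j+1}$ is a heavy child
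of $C_j$. Let $g$ be the number of good indices. The rank never increases along
the chain, and it drops at each child that is not heavy. By
Lemma~\ref{lem:rank}, it drops at most $\log k$ times. Counting $h_m$ separately,
we get
\begin{equation}\label{eq:good}
  |N^+(S)|\le g+\log k+1.
\end{equation}

Let $j$ be good. The children of $C_j$ listed before $C_{j+1}$ lie in $P$, so
$u_j$ lies in $C_{j+1}$ or in a child listed later. By the second property in
Lemma~\ref{lem:list},
\begin{equation}\label{eq:reach}
  u_j\text{ is reachable from }C_{j+1}\text{ in }H[C_j\setminus\{h_j\}].
\end{equation}

We now build out-trees $T_m\subseteq T_{m-1}\subseteq\dots\subseteq T_0$, all
with root $h_m$, such that $V(T_j)=C_j$. Let $T_m$ be any out-branching of
$H[C_m]$ with root $h_m$. Suppose that $T_{j+1}$ is given. If $j$ is good, we
first extend the tree inside $C_j\setminus\{h_j\}$ until it contains $u_j$, which
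is possible by \eqref{eq:reach}, and then add the arc $u_jh_j$. Whether or not
$j$ is good, we then extend the tree to an out-branching $T_j$ of the strongly
connected digraph $H[C_j]$.

The root of the out-branching $T_0$ lies in $P$. At least $g$ arcs of $T_0$ leave
$S$, namely the arcs $u_jh_j$ for good $j$. The arcs of $T_0$ that enter $S$ have
distinct heads in $N^+(P)$, so by \eqref{eq:forward} there are at most $k$ of
them. Lemma~\ref{lem:count} yields $k\ge 1+g-k$, that is, $g\le 2k-1$. Together
with \eqref{eq:good}, this gives $|N^+(S)|\le 2k+\log k$.
\end{proof}

By \eqref{eq:forward} and Lemma~\ref{lem:cost}, this proves
Theorem~\ref{thm:main} for strongly connected digraphs. It also gives a bound in
terms of out-trees, for which useless arcs do no harm.

\begin{corollary}
If a digraph $D$ has an out-branching and no out-tree in $D$ has more than $k$
leaves, then $\pw(D)\le 3k+\log k$.
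\end{corollary}

\begin{proof}
List the strong components in a topological order. Order each of them by
Theorem~\ref{thm:strong}, starting every component other than the initial one at
a vertex with an in-neighbor in an earlier component. The concatenation is a
rooted ordering. An arc from $S$ to $P$ lies inside a strong component that meets
both sides of the cut $(P,S)$, and there is at most one such component. Hence
$|N^+(S)|\le 2k+\log k$, and we apply \eqref{eq:forward} and
Lemma~\ref{lem:cost}.
\end{proof}

\section{Digraphs without Useless Arcs}\label{sec:general}

Outside the initial component, the trees built in Section~\ref{sec:strong} cannot
be extended to out-branchings. We therefore use a second ordering, whose cuts are
controlled by out-trees with a fixed root.

\subsection{Dominators}

Let $G$ be a digraph in which every vertex is reachable from a vertex $s$. A
vertex $y$ \emph{dominates} $v$ if every path from $s$ to $v$ contains $y$. There
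is a tree on $V(G)$ with root $s$, the \emph{dominator tree}, in which the
ancestors of $v$ are exactly the vertices that dominate $v$. Here a vertex counts
as its own ancestor and descendant. We write $d(v)$ for the parent of $v\ne s$.
In this section, all tree terminology refers to the dominator tree.

If $uv$ is an arc with $v\ne s$, then $u$ is a descendant of $d(v)$. Indeed, a
path from $s$ to $u$ that avoids $d(v)$ would give a walk from $s$ to $v$ that
avoids $d(v)$. We use the following result of Georgiadis and Tarjan.

\begin{theorem}[\cite{GT}]\label{thm:lowhigh}
One can compute in linear time a preorder $<$ of the dominator tree such that,
for every vertex $v\ne s$,
\begin{enumerate}
\item $d(v)v$ is an arc of $G$, or
\item $v$ has in-neighbors $u$ and $w$ such that $u<v<w$ and $w$ is not a
descendant of $v$.
\end{enumerate}
\end{theorem}

Such a preorder is called a \emph{low-high order}. It is a rooted ordering, and
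the descendants of any vertex $v$ form an interval that starts with $v$.

We call $(G,s)$ \emph{reduced} if every arc of $G$ lies in an out-branching with
root $s$. This holds if and only if there is no arc $uv$ such that $v$ dominates
$u$. To see this, note that $uv$ lies in such an out-branching exactly when some
path from $s$ ends with $uv$. We call $(G,s)$ \emph{$2$-connected} if no arc
enters $s$ and $d(v)=s$ for all $v\ne s$. Every $2$-connected pair is reduced.

\begin{lemma}\label{lem:reduced}
Let $(G,s)$ be reduced and let $\lambda(G)\le k$. Then every cut of a low-high
order has cost at most $3k$. If $(G,s)$ is $2$-connected, the cost is at most
$2k$.
\end{lemma}

\begin{proof}
Let $(P,S)$ be a cut, let $x$ be the first vertex of $S$, and let $A\subseteq P$
be the set of proper ancestors of $x$. Put $R=S\cup A$. We bound the parts of
$N^+(S)$ outside and inside $A$ separately.

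We first show that $R$ is spanned from $s$. For $v\in R\setminus\{s\}$, let
$\pi(v)=d(v)$ if $d(v)v$ is an arc, and otherwise let $\pi(v)$ be the in-neighbor
$w$ from Theorem~\ref{thm:lowhigh}. We check that $\pi(v)\in R$.
\begin{itemize}
\item Let $v\in S$. If $\pi(v)=w$, then $w>v$, so $w\in S$. If $\pi(v)=d(v)$ and
$d(v)\notin S$, then $d(v)<x\le v$. Thus $x$ lies in the interval of descendants
of $d(v)$, and $d(v)\in A$.
\item Let $v\in A$. Then $d(v)\in A$. A vertex $w>v$ that is not a descendant of
$v$ comes after all descendants of $v$, including $x$, and so lies in $S$.
\end{itemize}
In all cases, $\pi(v)$ comes after $v$ in the postorder of the traversal that
defines $<$. Hence repeated application of $\pi$ leads from every vertex of $R$
to $s$, and the arcs $\pi(v)v$ form an out-branching of $G[R]$. Since
$N^+(S)\setminus A\subseteq N^+(R)$, Lemma~\ref{lem:extend} gives
\begin{equation}\label{eq:outside}
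  |N^+(S)\setminus A|\le k.
\end{equation}

Now let $y\in N^+(S)\cap A$, and let $u\in S$ be an in-neighbor of $y$. As
$(G,s)$ is reduced, $u$ is not a descendant of $y$; in particular, $y\ne s$.
However, $u$ is a descendant of $d(y)$, and $u>y$. Therefore $y$ is not the last
child of $d(y)$.

Let $z_y$ be the last child of $d(y)$. It comes after all descendants of $y$, so
$z_y\in S$. Every in-neighbor of $z_y$ is a descendant of $d(y)$, and every
descendant of $d(y)$ that comes after $z_y$ is a descendant of $z_y$. So the
second alternative of Theorem~\ref{thm:lowhigh} fails for $z_y$, and $d(y)z_y$ is
an arc. As $d(y)\in P$, we get $z_y\in N^+(P)$. Distinct vertices of
$A\setminus\{s\}$ have distinct parents, so the map $y\mapsto z_y$ is injective.
With \eqref{eq:forward} we obtain
\begin{equation}\label{eq:inside}
  |N^+(S)\cap A|\le|N^+(P)|\le k.
\end{equation}

By \eqref{eq:forward}, \eqref{eq:outside} and \eqref{eq:inside}, the cost is at
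most $3k$. If $(G,s)$ is $2$-connected, then $A=\{s\}$ and
$N^+(S)\cap A=\emptyset$, so the cost is at most $2k$.
\end{proof}

\subsection{Combining the two orderings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the initial component of $D$ and let $H=D[C]$. By
Lemma~\ref{lem:extend}, we have $\lambda(H)\le k$. The strongly connected case
was settled in Section~\ref{sec:strong}, so we assume that $C\ne V(D)$. Let $G$
be obtained from $D$ by contracting $C$ to a vertex $s$ and discarding self-loops
and repeated arcs.

No arc enters $C$, so every out-branching of $D$ induces an out-branching of $H$.
It therefore contracts to an out-branching of $G$ with root $s$. Since $D$ has no
useless arcs, $(G,s)$ is reduced. Conversely, an out-branching of $G$ can be
combined with any out-branching of $H$ to give an out-branching of $D$ in which
its leaves remain leaves. Hence $\lambda(G)\le k$.

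Order $C$ by Theorem~\ref{thm:strong}, and append the remaining vertices in a
low-high order of $G$. This is a rooted ordering of $V(D)$. Let $(P,S)$ be one of
its cuts.

If $P\subsetneq C$, then $N^+_D(S)=N^+_H(S\cap C)$, again because no arc enters
$C$. By \eqref{eq:forward} and Theorem~\ref{thm:strong}, the cost is at most
$3k+\log k$.

If $C\subseteq P$, then $N_D^+(P)$ and $N_D^+(S)$ avoid $C$ and coincide with the
two sets for the corresponding cut in $G$. By Lemma~\ref{lem:reduced}, the cost
is at most $3k$.

The ordering is computed in polynomial time, and Lemma~\ref{lem:cost} completes
the proof.
\end{proof}

\subsection{A lower bound}

We finally show that the leading constant must be at least $2$, in contrast with
the acyclic case.

\begin{theorem}\label{thm:two}
If $(G,s)$ is $2$-connected and $\lambda(G)\le k$, then $\pw(G)\le 2k$. For every
$k\ge3$ there is a $2$-connected pair $(G,s)$ such that $\lambda(G)\le k$ and $G$
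has treewidth at least $2k-3$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:cost} and~\ref{lem:reduced}.

For the lower bound, put $m=k-2$ and $q=2m+2$. Let $G$ be the union of the two
paths
\[
  s\,a_1\dots a_m\,t_1t_2\dots t_q
  \qquad\text{and}\qquad
  s\,b_1\dots b_m\,t_qt_{q-1}\dots t_1,
\]
together with all arcs from $\{t_1,\dots,t_q\}$ to
$W=\{a_1,\dots,a_m,b_1,\dots,b_m\}$. Each $t_i$ is reached from $s$ by two
internally disjoint paths. So after the deletion of any vertex other than $s$,
all remaining vertices $t_i$ are reachable, and hence so are the remaining
vertices of $W$. Thus $(G,s)$ is $2$-connected, and in particular $G$ has no
useless arcs.

Every path from $s$ to $t_1$ begins with $sa_1\dots a_m$ or with
$sb_1\dots b_m$. Therefore an out-branching has at most $m$ leaves in $W$. It has
at most two leaves among the $t_i$, because for $i<j<l$ every path from $s$ to
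$t_j$ passes through $t_i$ or $t_l$. Hence $\lambda(G)\le m+2=k$.

In the underlying graph, contract a perfect matching between $W$ and
$\{t_1,\dots,t_{2m}\}$. The $2m$ resulting vertices form a clique together with
$t_{q-1}$ and $t_q$. So the treewidth is at least $2m+1=2k-3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved that, once useless arcs are deleted, the pathwidth of a digraph with an
out-branching is at most linear in the largest number of leaves of an
out-branching. This removes the logarithmic factor from the theorem of Alon
\emph{et al.} \cite{Alon}, and shows that the linear treewidth bounds of Bonsma
and Dorn \cite{BD08} hold for pathwidth with a smaller leading constant.

The best leading constant in Theorem~\ref{thm:main} lies between $2$ and $3$, and
we leave its value open. The digraphs in Theorem~\ref{thm:two} are not strongly
connected. For strongly connected digraphs, complete digraphs show that the
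constant is at least $1$, and we know no better lower bound. Is
$\pw(D)\le(1+o(1))\lambda(D)$ for all strongly connected digraphs $D$?

\end{document}
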